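\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{CP}^1}
\newcommand{\cp}{\mathbb{CP}^2}
\newcommand{\cpb}{\overline{\mathbb{CP}^2}}
\newcommand{\Ch}{\mathcal{C}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Def}{Def}

\begin{document}

\title{Simply connected surfaces with $p_g=0$ and no real points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct simply connected surfaces of general type with $p_g=0$ and $K^2=2$ or $4$ that are defined over $\RR$ and have no real points. Their quotients by complex conjugation are exotic definite four-manifolds carrying Einstein metrics.
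\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The antipodal map $x\mapsto -1/\bar x$ of $\PP$ is an antiholomorphic involution without fixed points. We call such an involution a \emph{free real structure}. On a projective variety it amounts to a model over $\RR$ with no real points. Applying the antipodal map to both factors of $\PP\times\PP$ and blowing up $k\geq 1$ pairs of conjugate points, we get a free real structure on $\cp\#(2k+1)\cpb$. The quotient $Y_k$ has fundamental group $\ZZ_2$ and a negative definite intersection form of rank $k$. These are the standard examples.

A.~Levine, T.~Lidman and L.~Piccirillo \cite{LLP} found an exotic definite four-manifold by dividing an exotic $\cp\#9\cpb$ by a free involution, and A.~Stipsicz and Z.~Szab\'o \cite{SS1,SS2} produced further and smaller examples. Recently R.~\.I.~Baykur, Stipsicz and Szab\'o \cite{BSS} constructed irreducible exotic copies of $\cp\#7\cpb$ with free involutions, including a symplectic one on which the involution reverses the symplectic form.

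The authors of \cite{BSS} also raise the corresponding problem for complex surfaces. Surfaces of general type homeomorphic to $\cp\#n\cpb$ were found by R.~Barlow \cite{Bar} for $n=8$, by Y.~Lee and J.~Park \cite{LP} for $n=7$, and by H.~Park, J.~Park and D.~Shin \cite{PPS3,PPS4} for $n=6,5$. A free involution requires an even Euler characteristic, so $n$ must be odd. The existence of a free real structure in the two remaining cases $n=7$ and $n=5$, that is, for $K^2=2$ and $K^2=4$, is left open in \cite{BSS}. We give examples in both cases.

\begin{thm}\label{thm:main}
For $d=2$ and for $d=4$ there is a simply connected smooth complex projective surface $X_d$ with ample canonical class, $p_g=0$ and $K^2=d$, which admits a free real structure.
\end{thm}

Since the involutions are antiholomorphic, K\"ahler--Einstein metrics descend to the quotients.

\begin{cor}\label{cor:einstein}
For $k=2,3$ there is an Einstein four-manifold of negative scalar curvature which is homeomorphic, but not diffeomorphic, to the definite manifold $Y_k$.
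\end{cor}

\begin{proof}
Let $d=8-2k$ and let $Y$ be the quotient of $X_d$. The normalized K\"ahler--Einstein metric of $X_d$ \cite{Aub,Yau} is unique, hence invariant under the real structure, and so it descends to $Y$. We have $\pi_1(Y)=\ZZ_2$. The Euler characteristic and the signature of $X_d$ are $12-d$ and $d-8$, so the intersection form of $Y$ is negative definite of rank $k\leq 3$, and therefore diagonal. The universal covers of $Y$ and $Y_k$ have signature $-2k$ and are not spin. Thus $Y$ is homeomorphic to $Y_k$ by the classification of I.~Hambleton and M.~Kreck \cite[Theorem~C]{HK}. The universal covers are not diffeomorphic, since one is rational and the other is of general type \cite{FQ}.
\end{proof}

\begin{rem}
For points in general position, $Y_2$ and $Y_3$ are quotients of del Pezzo surfaces of degree $4$ and $2$. These have unique K\"ahler--Einstein metrics \cite{Tian,BM}, so $Y_2$ and $Y_3$ are Einstein with positive scalar curvature. Simply connected homeomorphic pairs with Einstein metrics of opposite signs are due to F.~Catanese and C.~LeBrun \cite{CL} and to R.~R\u{a}sdeaconu and I.~\c{S}uvaina \cite{RS}. Their intersection forms are indefinite.
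\end{rem}

The wording of \cite{BSS} refers to the previously known surfaces. Ours come from new configurations, and we do not decide the following.

\begin{question}
Are $X_2$ and $X_4$ deformation equivalent to the surfaces of \cite{LP} and \cite{PPS4}?
\end{question}

Our starting point is an idea of G.~Mati\'c, F.~\"Ozt\"urk, J.~Reyes, A.~Stipsicz and G.~Urz\'ua \cite{MORSU}, who build on work of S.~Finashin \cite{F}. They choose an elliptic pencil, a sequence of blow-ups and two Wahl chains compatibly with complex conjugation, so that conjugation survives the rational blow-down. In their construction each chain is invariant, and the object of interest is the fixed surface. We arrange instead that conjugation has no fixed points and exchanges the two chains, as the involutions of \cite{SS1} do in the smooth category.

To get a complex surface, the rational blow-down has to be realized by a $\QQ$-Gorenstein smoothing, as in \cite{LP}. For $d=2$ there is no obstruction to this. For $d=4$ the local-to-global obstruction space has dimension two, and most of our work goes into this case. We compute the first order obstruction by residues, in the spirit of the work of D.~Burns and J.~Wahl on rational double points \cite{BW}. It is a $2\times2$ matrix depending on the cross-ratio of four singular fibers. Its determinant has a simple zero at a suitable real cross-ratio, and at that value a real family of smooth surfaces branches off from the family of singular ones.

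Section~\ref{sec:construction} describes the two singular surfaces, and Section~\ref{sec:fundgroup} shows that their smooth loci are simply connected. The obstructions are computed in Section~\ref{sec:obstruction}. In Section~\ref{sec:smoothing} we check ampleness, construct the smoothings and deduce Theorem~\ref{thm:main}.

\section{Construction of the singular surfaces}
\label{sec:construction}

Equip $\PP\times\PP$ with the free real structure $c(x,y)=(-1/\bar x,-1/\bar y)$. A bar over the name of a curve or a point denotes its image under $c$. Set
\[
a=\sqrt6,\qquad r=a^2/4=3/2 .
\]
We keep the letters $a$ and $r$ in the formulas, since we will later differentiate with respect to $a$. We start with the eight lines
\begin{itemize}
\item $A_1=\{x=a\}$, $A_2=\{y=-\frac12\}$, $A_3=\{x=-a\}$, $A_4=\{y=\frac12\}$,
\item $\ov A_1=\{x=-\frac1a\}$, $\ov A_2=\{y=2\}$, $\ov A_3=\{x=\frac1a\}$, $\ov A_4=\{y=-2\}$.
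\end{itemize}
They are the zeros and the poles of the function
\[
t=\frac{x^2-a^2}{1-a^2x^2}\cdot\frac{4y^2-1}{4-y^2},
\]
which satisfies $t\circ c=1/\bar t$. Blowing up the eight base points $A_i\cap\ov A_j$ (with $i+j$ odd) gives a rational elliptic surface $t\colon Z\to\PP$, on which $-K_Z$ is the class of a fiber. The exceptional curves are sections. Curves will keep their names under strict transforms.

The fibers over $0$ and $\infty$ are the cycles $A_1+\dots+A_4$ and $\ov A_1+\dots+\ov A_4$ of $(-2)$-curves. Outside these fibers $t$ has four critical points, given by $x,y\in\{0,\infty\}$. They are nondegenerate, and the critical values $r$, $1/r$, $16r$, $1/(16r)$ are distinct. So there are four more singular fibers, each an irreducible curve with one node. Let $G$ be the fiber over $r$; then $\ov G$ is the fiber over $1/r$.

Let $S$ be the section over the base point $A_1\cap\ov A_4$. It meets $A_1$, $\ov A_4$, $G$ and $\ov G$. The section $\ov S$ is disjoint from $S$ and meets $\ov A_1$, $A_4$, $\ov G$ and $G$.

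Now we blow up six pairs of conjugate points. We list one center from each pair, together with the name of its exceptional curve. The first three are
\[
E_1:\ \text{the node of }G,\qquad E_2:\ G\cap\ov S,\qquad E_3:\ A_4\cap\ov S,
\]
and the last three depend on $d$:
\[
\begin{array}{llll}
(d=2)\qquad & E_4:\ E_3\cap\ov S,\quad & E_5:\ E_4\cap\ov S,\quad & E_6:\ E_5\cap\ov S;\\[3pt]
(d=4)\qquad & E_4:\ E_2\cap\ov S,\quad & E_5:\ E_4\cap\ov S,\quad & E_6:\ A_1\cap A_4 .
\end{array}
\]
Denote the result by $\phi\colon W\to Z$. We have $K_W^2=-12$, and $c$ lifts to a free real structure on $W$. For $d=2$ the surface $W$ contains the chain of smooth rational curves
\[
\arraycolsep=3pt
\begin{array}{*{15}c}
\Ch&:&G&-&S&-&A_1&-&A_4&-&E_3&-&E_4&-&E_5\\
\text{square}&:&-5&&-6&&-2&&-3&&-2&&-2&&-2\\
\delta&:&4&&1&&2&&3&&7&&11&&15
\end{array}
\]
and for $d=4$ it contains the chain
\[
\arraycolsep=3pt
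\begin{array}{*{17}c}
\Ch&:&E_4&-&E_2&-&G&-&S&-&A_1&-&A_2&-&A_3&-&A_4\\
\text{square}&:&-2&&-2&&-5&&-5&&-3&&-2&&-2&&-4\\
\delta&:&25&&14&&3&&1&&2&&5&&8&&11
\end{array}
\]
The numbers $\delta$ are explained below. In both cases $\Ch$ is disjoint from $\ov\Ch$. The continued fractions of the chains are
\[
[5,6,2,3,2,2,2]=\frac{19^2}{19\cdot4-1},\qquad
[2,2,5,5,3,2,2,4]=\frac{36^2}{36\cdot25-1}.
\]
Thus $\Ch$ is a Wahl chain: it resolves the singularity $\frac1{p^2}(1,pq-1)$, with $(p,q)=(19,4)$ for $d=2$ and $(p,q)=(36,25)$ for $d=4$.

Let $\sigma\colon W\to W'$ be the contraction of $\Ch$ and $\ov\Ch$ to points $P$ and $\ov P$. The surface $W'$ is projective \cite[Theorem~2.3]{Art}, and $c$ induces a free real structure on it. We write $W^\circ=W\setminus(\Ch\cup\ov\Ch)$ for its smooth locus.

Let $C_1,\dots,C_\ell$ be the curves of $\Ch$ and put $\delta_0=\delta_{\ell+1}=p$. The numbers in the tables satisfy $\delta_{i-1}+\delta_{i+1}=-C_i^2\,\delta_i$. By adjunction this means that
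\begin{equation}\label{eq:discr}
\sigma^*K_{W'}\equiv K_W+\sum_{i=1}^{\ell}\Bigl(1-\frac{\delta_i}{p}\Bigr)(C_i+\ov C_i).
\end{equation}
The surface $X_d$ will be a smoothing of $W'$, provided by the following result.

\begin{thm}\label{thm:smoothing}
For $d=2$ and $d=4$ there are arbitrarily small $\QQ$-Gorenstein deformations of $W'$ which are smooth and admit a free real structure.
\end{thm}

The proof occupies Sections~\ref{sec:obstruction} and~\ref{sec:smoothing}.

\section{Fundamental group calculation}
\label{sec:fundgroup}

In \cite{LP,MORSU} simple connectivity comes from two chains whose links have fundamental groups of coprime orders. Our chains are conjugate, so their links have the same group. We use the elliptic fibration instead.

\begin{lem}\label{lem:fiber}
For any neighborhood $N$ of any fiber of $t\colon W\to\PP$, the map $\pi_1(N\cap W^\circ)\to\pi_1(W^\circ)$ is onto, the base point being chosen close to that fiber.
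\end{lem}

\begin{proof}
Away from the six critical values, $W^\circ\to\PP$ is a bundle whose fiber is a twice punctured torus. The image of the fundamental group of this fiber is therefore normal in $\pi_1(W^\circ)$, and the quotient is generated by lifts of loops around the critical values.

Every singular fiber has a component of multiplicity one which is not in the chains. Over $0$ and $r$ we can take $A_2$ and $E_2$ if $d=2$, and $E_3$ and $E_5$ if $d=4$. Over $\infty$ and $1/r$ we take the conjugate curves, and the other two fibers are irreducible. A small disk transverse to such a component bounds a lift of the corresponding loop. Hence the quotient is trivial. As $N$ contains a smooth fiber, the claim follows.
\end{proof}

\begin{prop}\label{prop:pi1}
The surface $W^\circ$ is simply connected.
\end{prop}

\begin{proof}
Consider the fiber $G+2E_1+E_2$ if $d=2$, and the fiber $A_1+\dots+A_4+2E_6+E_3$ if $d=4$. Set
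\[
(B,L,L')=(G,E_1,E_2)\quad\text{or}\quad(B,L,L')=(A_4,E_6,E_3),
\]
respectively. In both cases the fiber consists of a subchain of $\Ch$ containing the end curve $B$ of $\Ch$, and of the two spheres $L$ and $L'$. Each of these spheres meets $\Ch\cup\ov\Ch$ in exactly two points. The sphere $L'$ joins $B$ to $\ov S$, while $L$ joins $B$ to itself if $d=2$, and to $A_1$ if $d=4$.

A meridian $\gamma$ of $B$ generates the fundamental group $\ZZ_{p^2}$ of the link of $\Ch$. The other meridians are determined by Mumford's relations $\gamma_{i-1}\gamma_{i+1}=\gamma_i^{-C_i^2}$, see \cite{Mum}. For $d=2$ the meridian of $S$ is $\gamma^5$. For $d=4$ the meridians of $A_3,A_2,A_1,S$ are $\gamma^4,\gamma^7,\gamma^{10},\gamma^{23}$. In both cases the meridian of $S$ generates the group of the link, and by symmetry the same holds for $\ov S$ and $\ov\Ch$.

Let $N$ be a plumbing neighborhood of the fiber. The part of $N\cap W^\circ$ near the subchain lies in a punctured neighborhood of $\Ch$, so its loops are powers of $\gamma$ in $\pi_1(W^\circ)$. The parts near $L$ and $L'$ are thickened annuli. The one for $L'$ is attached along one end and gives no new generator. The one for $L$ is attached along both ends and gives one generator $\beta$, with
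\[
\beta\gamma\beta^{-1}=\gamma^{-j},\qquad j=1\ \text{ for } d=2,\qquad j=10\ \text{ for } d=4.
\]
By Lemma~\ref{lem:fiber}, the elements $\gamma$ and $\beta$ generate $\pi_1(W^\circ)$. Since $\gamma$ has finite order, the subgroup $\langle\gamma\rangle$ is normal.

This subgroup contains the meridians of $\Ch$. The annulus $L'\cap W^\circ$ shows that it contains a meridian of $\ov S$, hence all meridians of $\ov\Ch$. As $W$ is simply connected, these meridians normally generate $\pi_1(W^\circ)$, and so $\pi_1(W^\circ)=\langle\gamma\rangle$ is abelian. The relation above becomes $\gamma^{j+1}=1$. Since $\gcd(2,19)=\gcd(11,36)=1$, we get $\gamma=1$.
\end{proof}

\section{Obstruction calculation}
\label{sec:obstruction}

We use the deformation theory of \cite[Section~3]{KSB} and \cite[Section~3]{Hac}. Write the germ of $W'$ at $P$ as $\CC^2/\ZZ_{p^2}$, with coordinates $u,v$ of weights $1,pq-1$. With $z_1=u^p$, $z_2=v^p$, $z_3=uv$, its versal $\QQ$-Gorenstein deformation is
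\begin{equation}\label{eq:local}
\{z_1z_2=z_3^p+\varepsilon\}/\ZZ_p,
\end{equation}
where $\ZZ_p$ acts with weights $(1,-1,q)$. The fibers with $\varepsilon\neq0$ are smooth. We fix such coordinates at $\ov P$ as well.

Let $\Theta$ be the tangent sheaf of $W'$. The $\QQ$-Gorenstein deformations of $W'$ have a tangent space $T^1$ and an obstruction space $T^2$. The singularities are isolated and their index one covers are hypersurfaces, so the local-to-global spectral sequence reduces to an exact sequence
\begin{equation}\label{eq:seq}
0\to H^1(W',\Theta)\to T^1\to\CC^2\to H^2(W',\Theta)\to T^2\to0 .
\end{equation}
The map $T^1\to\CC^2$ records the derivatives of $\varepsilon$ at $P$ and $\ov P$; we call these the \emph{local components} of a class. By Serre duality, $H^2(W',\Theta)$ is dual to
\[
\Xi=\operatorname{Hom}(\Theta,\omega_{W'})=H^0(W^\circ,\Omega^1\otimes K).
\]
Let $\kappa$ be a meromorphic $2$-form on $Z$ with no zeros and with a simple pole along the fiber $t=\infty$. Calculations of the following kind appear in \cite{LP,RU}.

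\begin{lem}\label{lem:Xi}
If $d=2$, then $\Xi=0$. If $d=4$, then $\Xi$ consists of the sections
\[
\xi_\lambda=\frac{(\lambda_0+\lambda_1t)\,dt}{t(t-r)(t-1/r)}\otimes\kappa,\qquad \lambda=(\lambda_0,\lambda_1)\in\CC^2 .
\]
\end{lem}

\begin{proof}
Let $\xi\in\Xi$. Near a singular point, its pull-back to $\CC^2\setminus\{0\}$ extends over the origin. Hence
\[
\xi=\Bigl(f\,\frac{du}{u}+g\,\frac{dv}{v}\Bigr)\otimes\frac{du\wedge dv}{uv}
\]
with invariant holomorphic functions $f,g$ vanishing at the origin. On the toric resolution $f$ and $g$ vanish along the exceptional curves, where $du\wedge dv/uv$ has simple poles. So $\xi$ extends to a section of $\Omega^1_W(\log(\Ch+\ov\Ch))\otimes K_W$.

Let $D=\phi(\Ch\cup\ov\Ch)$, a normal crossing divisor on $Z$. Then $\xi$ gives a section of the vector bundle $\Omega^1_Z(\log D)\otimes K_Z$ outside finitely many points, and therefore on all of $Z$. Its residue along $S$ is a section of $K_Z|_S\cong\mathcal O(-1)$, and so it vanishes. The same holds for $\ov S$. Thus $\xi$ has poles only along fiber components.

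The fibration has nodal fibers and so is not isotrivial. For a general fiber $F$ the extension
\[
0\to\mathcal O_F\,dt\to\Omega^1_Z|_F\to\Omega^1_F\to0
\]
is then nonsplit, and the only sections of $\Omega^1_Z|_F$ are the constant multiples of $dt$. It follows that $\xi=\alpha\otimes\kappa$ for a meromorphic $1$-form $\alpha$ on $\PP$.

All fibers of $Z$ are reduced. So $\alpha$ has at most a simple pole at each finite value whose whole fiber lies in $D$, and no other finite poles. At $\infty$ it is regular, and it vanishes there unless the whole fiber lies in $D$. For $d=2$ the only fibers contained in $D$ are $G$ and $\ov G$. Then $\alpha$ has a zero and at most two simple poles, which forces $\alpha=0$. For $d=4$ the fibers contained in $D$ lie over $0,\infty,r,1/r$, and we get $\xi=\xi_\lambda$.

Conversely, for $d=4$ each $\xi_\lambda$ is a section of $\Omega^1_Z(\log D)\otimes K_Z$. Along an exceptional curve of $\phi$, the pull-back of a logarithmic $1$-form has at most a simple pole, and the pull-back of a holomorphic $2$-form vanishes. Hence $\xi_\lambda$ is holomorphic on $W^\circ$.
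\end{proof}

For the rest of this section let $d=4$. The punctured germ at $P$ is covered by $\{z_1\neq0\}$ and $\{z_2\neq0\}$. On these sets the deformation \eqref{eq:local} is trivialized by the coordinates $(z_1,z_3)$ and $(z_2,z_3)$. So its Kodaira--Spencer class on the punctured germ is represented by the vector field on $\{uv\neq0\}$ which kills $z_3$ and sends $z_2$ to $1/z_1$, namely
\[
\theta=\frac{v\,\partial_v-u\,\partial_u}{p\,(uv)^p}.
\]
For $\xi\in\Xi$, contracting $\theta$ with the $\Omega^1$ factor gives a $2$-form $\xi(\theta)$ on $\{uv\neq0\}$. Let $\rho_P(\xi)$ be its residue, that is, its integral over the image of a small torus $|u|=|v|=\mathrm{const}$. Define $\rho_{\ov P}$ in the same way.

\begin{lem}\label{lem:criterion}
A pair $(e_1,e_2)\in\CC^2$ lies in the image of $T^1$ if and only if
\[
e_1\rho_P(\xi)+e_2\rho_{\ov P}(\xi)=0\qquad\text{for all }\xi\in\Xi .
\]
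\end{lem}

\begin{proof}
Let $U$ be the union of small Stein neighborhoods of $P$ and $\ov P$. The first order deformation of $U$ given by $(e_1,e_2)$ can be glued to one of $W^\circ$ exactly when its class $\vartheta\in H^1(U\cap W^\circ,\Theta)$ extends over $W^\circ$. As $H^1(U,\Theta)=0$, this happens exactly when the Mayer--Vietoris coboundary of $\vartheta$ in $H^2(W',\Theta)$ is zero. The Serre pairing of this coboundary with $\xi$ is the trace of the coboundary of $\xi(\vartheta)\in H^1(U\cap W^\circ,K)$. Up to a nonzero constant, that trace is the sum of the residues of $\xi(\vartheta)$ at the two punctures.
\end{proof}

The residues can be evaluated on $S$ and $\ov S$ alone, because these curves have $\delta=1$.

\begin{lem}\label{lem:residue}
Put $h=3/r-2r$. There are nonzero constants $k_1,k_2$ such that
\[
\rho_P(\xi_\lambda)=k_1(h\lambda_0+\lambda_1),\qquad
\rho_{\ov P}(\xi_\lambda)=k_2(\lambda_0+h\lambda_1).
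\]
\end{lem}

\begin{proof}
We write $\doteq$ for equality up to a nonzero constant factor independent of $\lambda$. Identify a neighborhood of $\Ch$ with a neighborhood of the exceptional set in the toric resolution. The discrepancy of $C_i$ is $\operatorname{ord}_{C_i}(uv)-1$, so by \eqref{eq:discr} the invariant monomial $w=(uv)^p$ vanishes to order $\delta_i$ along $C_i$. Along $G,S,A_1$ these orders are $3,1,2$. Let $\tau$ be the invariant Laurent monomial with orders $1,0,-1$ along the same curves. Then $\tau$ and $w$ form a basis of the character lattice. They are coordinates along $S\setminus(G\cup A_1)$, in which $S=\{w=0\}$.

Since $w\theta$ is a nonzero torus invariant vector field which kills $w$, we have $\theta\doteq w^{-1}\tau\partial_\tau$. Put $\omega=\frac{d\tau}{\tau}\wedge dw$. The section $\xi_\lambda$ has no pole along $S$, so there we can write
\[
\xi_\lambda=\Bigl(f\,\frac{d\tau}{\tau}+g\,dw\Bigr)\otimes\omega,
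\qquad
\xi_\lambda(\theta)\doteq f\,\frac{d\tau}{\tau}\wedge\frac{dw}{w}
\]
with $f,g$ holomorphic. Integrate over a torus $|\tau|=1$, $|w|=\mathrm{const}$, first in $w$. Writing $\xi_\lambda=\alpha\otimes\kappa$, we obtain
\begin{equation}\label{eq:res}
\rho_P(\xi_\lambda)\doteq\Res_{\tau=0}f(\tau,0)\frac{d\tau}{\tau}
=\Res_{S\cap G}\Bigl(\frac{\kappa}{\omega}\Big|_S\,\alpha\Bigr).
\end{equation}

Use $t$ as the coordinate on $S$. The form $\omega$ vanishes to order $\delta_i-1$ along $C_i$, so as a section of $K_W|_S$ it has divisor $2[r]+[0]$. Over $1/r$ the section $S$ meets $\ov E_5$, along which $\kappa$ vanishes to order $3$. Over $\infty$ it meets $\ov E_3$, along which $\kappa$ has order $-1+1=0$. So $\kappa$ has divisor $3[1/r]$ on $S$, and
\[
\frac{\kappa}{\omega}\Big|_S\doteq\frac{(t-1/r)^3}{t(t-r)^2},
\qquad
\rho_P(\xi_\lambda)\doteq\Res_{t=r}\frac{(\lambda_0+\lambda_1t)(t-1/r)^2}{t^2(t-r)^3}\,dt .
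\]
The only other pole of the last form is at $t=0$, where the residue is $-r^{-5}(h\lambda_0+\lambda_1)$. This proves the first formula.

On $\ov S$ the analogue of $\omega$ has divisor $2[1/r]+[\infty]$. The form $\kappa$ has divisor $3[r]+[0]-[\infty]$, coming from $E_5$, $E_3$ and $\ov A_1$. Their ratio is $t(t-r)^3/(t-1/r)^2$ up to a constant, and the analogue of \eqref{eq:res} gives
\[
\rho_{\ov P}(\xi_\lambda)\doteq\Res_{t=1/r}\frac{(\lambda_0+\lambda_1t)(t-r)^2}{(t-1/r)^3}\,dt=\lambda_0+h\lambda_1 .
\qedhere
\]
\end{proof}

The value $r=3/2$ was chosen to make $h=-1$, so that the two functionals are proportional.

\begin{cor}\label{cor:T2}
For $d=4$ we have $\dim T^2=1$. The subspace $H^1(W',\Theta)$ has codimension one in $T^1$, and both local components of any class outside it are nonzero.
\end{cor}

\begin{proof}
By Lemmas~\ref{lem:criterion} and~\ref{lem:residue}, the image of $T^1\to\CC^2$ is the line $k_1e_1=k_2e_2$. Now use \eqref{eq:seq} and $\dim H^2(W',\Theta)=2$.
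\end{proof}

Next we vary $a$. The equations of Section~\ref{sec:construction} define a holomorphic family of surfaces $W_a$ for complex $a$ near $\sqrt6$, each containing the two chains, and $c$ maps $W_a$ to $W_{\bar a}$. On the minimal resolution of a Stein germ of a Wahl singularity, the sheaf of vector fields tangent to all exceptional curves has vanishing $H^1$, see \cite[Section~2]{LP}. Hence, to every finite order in $\eta=a-\sqrt6$, the family is a product near the chains, compatibly with their components. Contracting the chains gives a formal one-parameter deformation of $W'$ which is trivial near $P$ and $\ov P$. Let $\nu\in T^1$ be its tangent vector. It is invariant under $c$, and its local components are zero.

\begin{lem}\label{lem:second}
Let $e\in T^1\setminus H^1(W',\Theta)$. There is no $\QQ$-Gorenstein deformation of $W'$ over $\CC[\eta,\zeta]/(\eta^2,\zeta^2)$ whose derivatives with respect to $\eta$ and $\zeta$ are $\nu$ and $e$.
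\end{lem}

\begin{proof}
Suppose there is one. Let $R=\CC[\eta]/(\eta^2)$, and let $W'_R$ be the deformation with class $\nu$, with its trivializations near $P$ and $\ov P$. The given family is a first order deformation of $W'_R$ relative to $R$, with parameter $\zeta$. Near the two singular points it is given by \eqref{eq:local} with $\varepsilon=e_1\zeta$ and $\varepsilon=e_2\zeta$, where $e_1,e_2\in R$. These elements are units by Corollary~\ref{cor:T2}.

On the smooth locus $W^\circ_R$ the deformation has a Kodaira--Spencer class in the first cohomology of the relative tangent sheaf, which restricts to $e_1\theta$ and $e_2\theta$ near the punctures. The formula of Lemma~\ref{lem:Xi}, with $r=(\sqrt6+\eta)^2/4\in R$, defines relative sections $\xi_\lambda$ on $W^\circ_R$. Contracting, we get a class in $H^1(W^\circ_R,K_{W^\circ_R/R})$. By the residue theorem over $R$, its two residues add up to zero.

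These residues are computed by the proof of Lemma~\ref{lem:residue}, now with coefficients in $R$. Indeed, that proof uses only the toric coordinates near the chains, which exist over $R$, and the fact that a rational function on $\mathbb P^1_R$ is determined by its Cartier divisor up to a unit of $R$. So there are units $k_1,k_2\in R$ with
\[
e_1k_1(h\lambda_0+\lambda_1)+e_2k_2(\lambda_0+h\lambda_1)=0
\]
for all $\lambda$. Taking $\lambda=(1,0)$ and $\lambda=(0,1)$ we get $h^2=1$ in $R$. But
\[
h=\frac3r-2r=-1-\frac{5\sqrt6}{3}\,\eta,
\]
so $h^2\neq1$. This is a contradiction.
\end{proof}

\section{Proof of the main theorem via real smoothings}
\label{sec:smoothing}

We first check the positivity of the canonical class, following the method of \cite[Section~5]{MORSU}.

\begin{prop}\label{prop:ample}
The class $K_{W'}$ is ample and $K_{W'}^2=d$.
\end{prop}

\begin{proof}
From $K_Z\equiv-\frac12(G+\ov G)$ and the blow-up formula we get $K_W\equiv\Delta+\ov\Delta$, where
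\[
\Delta=
\begin{cases}
-\frac12G+\frac12E_2+E_3+2E_4+3E_5+4E_6&\text{if }d=2,\\[2pt]
-\frac12G+\frac12E_2+E_3+\frac32E_4+\frac52E_5+E_6&\text{if }d=4.
\end{cases}
\]
The coefficient of $G$ in \eqref{eq:discr} is $\frac{15}{19}$ or $\frac{33}{36}$, which exceeds $\frac12$. Hence $\sigma^*K_{W'}$ is represented by an effective $\QQ$-divisor $M$. Its support consists of the two chains, the curves $E_2,\dots,E_6$ and their conjugates.

By \eqref{eq:discr}, a $(-1)$-curve which meets the chains in two points, lying on curves with weights $\delta$ and $\delta'$, has intersection number $1-(\delta+\delta')/p$ with $M$. For the curves $E_i$ outside the chains we find
\[
\begin{array}{lllll}
(d=2)\quad&M\cdot E_1=\frac{11}{19},&M\cdot E_2=\frac{14}{19},&M\cdot E_6=\frac3{19};\\[4pt]
(d=4)\quad&M\cdot E_1=\frac{30}{36},&M\cdot E_3=\frac{24}{36},&M\cdot E_5=\frac{10}{36},&M\cdot E_6=\frac{23}{36}.
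\end{array}
\]
As $M$ is orthogonal to the chains, $M^2=2M\cdot\Delta=d$. By the Nakai--Moishezon criterion it remains to show that every irreducible curve $\Gamma\subset W$ which is neither in a chain nor contracted by $\phi$ meets the support of $M$.

Consider the hexagon $H=S+A_1+A_4+\ov S+\ov A_1+\ov A_4$ in $Z$. Its full preimage in $W$ lies in the support of $M$. Let $S'$ be the section over $A_3\cap\ov A_2$. The four lines in $H$ form an anticanonical divisor of $\PP\times\PP$. This divisor has multiplicity two at the base points under $S$ and $\ov S$, misses those under $S'$ and $\ov{S'}$, and has multiplicity one at the other four. Therefore
\[
H\sim-K_Z+S'+\ov{S'}.
\]
So if $\phi(\Gamma)$ is disjoint from $H$, then it is a fiber component or one of $S',\ov{S'}$. Every fiber component meets $H$. The sections $S'$ and $\ov{S'}$ meet $G$ at points which are not blown up. In all cases $\Gamma$ meets the support of $M$.
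\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smoothing}]
A vector field on $W'$ lifts to $W$, where it is tangent to all curves of negative square. It descends to a vector field on $\PP\times\PP$ tangent to four lines of each ruling, and so it is zero. Hence the Kuranishi family of $\QQ$-Gorenstein deformations of $W'$ is universal. Let $\Def$ be its base.

By universality, $c$ extends to an antiholomorphic involution of the family, covering one of $\Def$. We call the fixed points of the latter real. The family is proper and $c$ is free on $W'$, so the fiber over any real point close to the origin has a free real structure. We need real points arbitrarily close to the origin at which the local parameters $\varepsilon$ of both $P$ and $\ov P$ are nonzero.

Choose $c$-invariant generators of the maximal ideal of $\Def$. They embed $\Def$ equivariantly in its tangent space $T^1$, on which $c$ acts antilinearly. The image is defined by at most $\dim T^2$ equations, all without linear terms.

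Let $d=2$. By Lemma~\ref{lem:Xi} and \eqref{eq:seq}, we have $T^2=0$ and $T^1\to\CC^2$ is onto. So $\Def$ is a neighborhood of the origin in $T^1$, and both local components of a general real vector are nonzero. The small nonzero real multiples of this vector are the required points.

Let $d=4$. By Corollary~\ref{cor:T2}, $\Def$ is defined by a single equation $\Phi=0$. The ideal $(\Phi)$ is invariant under $c$, so we may take $\Phi$ to be real on real vectors. Let $Q$ be the Hessian of $\Phi$ at the origin. Choose a real vector $e\in T^1$ outside the hyperplane $H^1(W',\Theta)$.

The real vector $\nu$ is tangent to a formal arc in $\Def$, so $Q(\nu,\nu)=0$. Moreover
\[
\Phi(\eta\nu+\zeta e)\equiv Q(\nu,e)\,\eta\zeta\pmod{\eta^2,\zeta^2},
\]
so Lemma~\ref{lem:second} shows that $Q(\nu,e)\neq0$. Therefore $\nu$ and $e$ span a real plane on which $Q$ is nondegenerate and indefinite. By the Morse lemma, the zero set of $\Phi$ in this plane consists near the origin of two transverse smooth arcs. One of them is tangent to $\nu$. The other is tangent to $e+s\nu$ for some $s\in\RR$, and both local components of this vector are nonzero by Corollary~\ref{cor:T2}. Along the second arc both parameters $\varepsilon$ have nonzero derivative at the origin, so its nearby points are the required ones.
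\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X_d$ be a sufficiently small smoothing of $W'$ as in Theorem~\ref{thm:smoothing}. In a $\QQ$-Gorenstein family, ampleness of the canonical class is an open condition, and $K^2$ and $\chi(\mathcal O)$ are constant. So by Proposition~\ref{prop:ample} the class $K_{X_d}$ is ample and $K_{X_d}^2=d$. Since $W'$ is a rational surface with rational singularities, $\chi(\mathcal O_{X_d})=1$.

As a smooth manifold, $X_d$ is the rational blow-down of $W$ along $\Ch$ and $\ov\Ch$: neighborhoods of the chains are replaced with Milnor fibers of \eqref{eq:local}. The fundamental group of such a Milnor fiber is a quotient of that of its boundary. By Proposition~\ref{prop:pi1} and the Seifert--Van Kampen theorem, $X_d$ is simply connected. Its irregularity is thus zero, and $p_g(X_d)=\chi(\mathcal O_{X_d})-1=0$.
\end{proof}

\begin{rem}
For $d=4$ the choice of the pencil is essential. If $r$ is close to $3/2$ but different from it, then $h^2\neq1$, and Lemmas~\ref{lem:criterion} and~\ref{lem:residue} show that every first order $\QQ$-Gorenstein deformation of the contracted surface is trivial at both singular points.
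\end{rem}

\end{document}
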